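\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newlist{conditions}{enumerate}{1}
\newlist{iconditions}{enumerate}{1}
\newlist{inthm}{enumerate}{1}
\setlist[conditions]{label=\normalfont(\alph*)}
\setlist[iconditions]{label=\normalfont(\roman*)}
\setlist[inthm]{label=\normalfont(\thetheorem.\arabic*),wide,labelindent=0pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Singular sets of arc-analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
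\maketitle

\begin{abstract}
Let $f$ be a function on an $n$-dimensional real analytic manifold that is analytic along every analytic arc. Assuming neither subanalyticity nor continuity of $f$, we prove that the set $S(f)$ of points at which $f$ is not analytic is a countable union of analytic submanifolds of dimension at most $n-2$. In particular, $S(f)$ is countable if $n=2$. For functions on open subsets of $\R^n$, analyticity along lines is enough. Conversely, if a closed subset of a hyperplane in $\R^n$ is such a union, then it is equal to $S(f)$ for some arc-analytic function $f$, which can be taken of class $\C^k$ for any finite $k$. The converse extends to subsets of singular hypersurfaces. Up to a homeomorphism of the plane, the singular sets of arc-analytic functions of two variables are exactly the closed countable sets.
\end{abstract}

\section{Introduction and main results}\label{sec:1}

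In this paper we determine the structure of the set of points at which an arbitrary arc-analytic function fails to be analytic. We show that this set is made of countably many analytic submanifolds of codimension at least two, and that for closed subsets of a hyperplane there is no other restriction. The proofs of the theorems stated below are completed in Section~\ref{sec:4}.

Throughout, \emph{analytic} means real analytic. Manifolds are analytic, Hausdorff, second countable, of pure dimension and without boundary. Submanifolds are analytic and embedded, but need not be closed. Finite sets count as countable.

An \emph{arc} in a manifold $X$ is an analytic map from an open interval into $X$. Following Kurdyka \cite{Ku88}, a function $f\colon X\to\R$ is called \emph{arc-analytic} if $f\circ\gamma$ is analytic for every arc $\gamma$ in $X$. The \emph{singular set} of $f$, also called its non-analyticity locus, is the closed set
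\[
S(f):=\{x\in X: f \text{ is not analytic in any neighborhood of } x\}.
\]
For example, $x^3/(x^2+y^2)$, extended by $0$ at the origin, is an arc-analytic function on $\R^2$ with one singular point.

\subsection{Main results (special cases)}\label{subsec:1.1}

We first give the two main results in their simplest form.

\begin{theorem}\label{th-1-1}
Let $f\colon X\to\R$ be an arc-analytic function on a manifold $X$ of dimension $n\geq 2$. Then $S(f)$ is a countable union of submanifolds of dimension at most $n-2$. In particular, if $n=2$, then $S(f)$ is countable.
\end{theorem}

Functions with subanalytic graph are well understood. Bierstone and Milman \cite{BM90} proved that an arc-analytic function of this kind becomes analytic after local blowings-up; see also Parusi\'nski \cite{Pa}. Its singular set is subanalytic of dimension at most $n-2$, and is arc-symmetric by a theorem of Kurdyka and Parusi\'nski \cite[Theorem~3.1]{KP}. Recent work, such as \cite{AS,Ko}, also assumes that the graph is subanalytic.

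This assumption is a real restriction. An arc-analytic function can have a non-subanalytic graph \cite{Ku91}, it can be discontinuous \cite{BMP}, and its singular set can be a nondiscrete subset of the plane \cite{Ku94}. These examples left open what the singular set of a general arc-analytic function can look like. To our knowledge, the best information available has come from the theorems of Saint Raymond \cite{SR}, Siciak \cite{Si90} and B\l{}ocki \cite{Bl} on separately analytic functions. They imply that in any chart the projections of $S(f)$ to the coordinate hyperplanes are pluripolar. This condition provides no analytic structure. In the plane it is satisfied, in all charts at once, by sufficiently thin Cantor sets.

Our second result is a converse to the first.

\begin{theorem}\label{th-1-2}
For a closed subset $S$ of a hyperplane in $\R^n$, with $n\geq 2$, the following conditions are equivalent:
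\begin{conditions}
\item $S=S(f)$ for some arc-analytic function $f\colon\R^n\to\R$.
\item $S$ is a countable union of submanifolds of dimension at most $n-2$.
\end{conditions}
\end{theorem}

Thus every closed subset of $\R^n$ that satisfies the conclusion of Theorem~\ref{th-1-1} does occur as a singular set once it is placed in $\R^{n+1}$. Theorems \ref{th-1-3} and \ref{th-1-4} below strengthen Theorems \ref{th-1-1} and \ref{th-1-2}, respectively.

\subsection{Main results (general form)}\label{subsec:1.2}

A function $f\colon\Omega\to\R$ on an open subset $\Omega$ of $\R^n$ will be called \emph{linewise analytic} if $f|_{L\cap\Omega}$ is analytic for every affine line $L$ in $\R^n$. An arc-analytic function is linewise analytic in every chart.

\begin{theorem}\label{th-1-3}
Let $n\geq 2$. Let $f\colon X\to\R$ be either an arc-analytic function on an $n$-dimensional manifold $X$, or a linewise analytic function on an open subset $X$ of $\R^n$. Then the following hold:
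\begin{iconditions}
\item $S(f)$ is the union of countably many pairwise disjoint submanifolds of codimension at least $2$, and the restriction of $f$ to each of them is analytic.
\item The points near which $S(f)$ is itself a submanifold of codimension at least $2$ form a dense open subset of $S(f)$.
\end{iconditions}
\end{theorem}

By (i), the set $S(f)$ has $\sigma$-finite $(n-2)$-dimensional Hausdorff measure. Moreover, the graph of $f$, although not subanalytic in general, is always a countable union of submanifolds of $X\times\R$.

In the converse direction, the hyperplane can be replaced by a singular analytic set, and the order of differentiability can be prescribed.

\begin{theorem}\label{th-1-4}
Let $X$ be a manifold of dimension at least $2$, and let $h\colon X\to\R$ be an analytic function whose zero set $Z$ is nowhere dense in $X$. Let $S$ be a closed subset of $Z$ that is nowhere dense in $Z$. Then the following conditions are equivalent:
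\begin{conditions}
\item $S=S(f)$ for some arc-analytic function $f\colon X\to\R$.
\item For every integer $k\geq 0$ there is an arc-analytic function $f\colon X\to\R$ of class $\C^k$ that is analytic on $X\setminus S$ and is not of class $\C^{k+1}$ in any open set meeting $S$.
\item $S$ is a countable union of submanifolds of codimension at least $2$.
\item $S$ is a countable union of submanifolds.
\end{conditions}
\end{theorem}

Two further characterizations follow, in which no hypersurface is mentioned.

\begin{theorem}\label{th-1-5}
For a closed subset $S$ of $\R^2$, the following conditions are equivalent:
\begin{conditions}
\item Some homeomorphism of $\R^2$ maps $S$ onto the singular set of an arc-analytic function on $\R^2$.
\item Some homeomorphism of $\R^2$ maps $S$ onto the singular set of a linewise analytic function on $\R^2$.
\item $S$ is countable.
\end{conditions}
\end{theorem}

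\begin{theorem}\label{th-1-6}
For a closed semialgebraic subset $S$ of $\R^n$, with $n\geq2$, the following conditions are equivalent:
\begin{conditions}
\item $S=S(f)$ for some arc-analytic function $f\colon\R^n\to\R$.
\item $\dim S\leq n-2$.
\end{conditions}
\end{theorem}

\begin{remark}\label{rem-1-7}
The statements above cannot be improved in the following respects.
\begin{inthm}
\item In Theorem~\ref{th-1-3}, lines parallel to the coordinate axes do not suffice. By \cite{SR}, every closed subset of $\R^2$ whose two projections are polar is the singular set of a separately analytic function, and such a set can be uncountable.

\item In Theorem~\ref{th-1-4} one cannot take $k=\infty$. By a theorem of Bochnak \cite{Bo} and Siciak \cite{Si70}, a linewise analytic function of class $\C^\infty$ is analytic.

\item The arc-symmetry theorem of \cite{KP} fails without subanalyticity of the graph, even if $S(f)$ is semialgebraic. Indeed, by Theorem~\ref{th-1-6}, a closed half-line in $\R^3$ is the singular set of an arc-analytic function.

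\item In Theorem~\ref{th-1-2} the hyperplane cannot simply be omitted. Let $S\subset\R^2$ consist of the origin and the points $j^{-1}(\cos j,\sin j)$, $j=1,2,\ldots$. This compact countable set meets every open circular sector with vertex at the origin. By Lemma~\ref{lem-2-3}, every linewise analytic function on $\R^2$ is analytic in some such sector, so its singular set is different from $S$. Hence for closed sets not covered by Theorem~\ref{th-1-4} the position of the set matters. For such sets we prove the necessary condition of Theorem~\ref{th-1-1}, but we do not give an exact criterion.
\end{inthm}
\end{remark}

The remaining sections are arranged as follows. In Section~\ref{sec:2} we show that every closed part of $S(f)$ lies, near one of its points, in a submanifold consisting of singular points. In Section~\ref{sec:3} we construct, by infinitely many blowings-up, a manifold to which all arcs not contained in a given hyperplane can be lifted. The theorems are deduced in Section~\ref{sec:4}.

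\section{Linewise analytic functions}\label{sec:2}

In this section $\Omega$ is an open subset of $\R^n$, with $n\geq2$, and $f\colon\Omega\to\R$ is a linewise analytic function. Theorem~\ref{th-1-3} rests on the next result.

\begin{proposition}\label{prop-2-1}
Let $F$ be a nonempty closed subset of $S(f)$. Then there are an open set $U\subset\Omega$ and a submanifold $N$ of $\Omega$ of codimension at least $2$ such that
\[
\varnothing\neq F\cap U\subset N\subset S(f)
\]
and the restriction $f|_N$ is analytic.
\end{proposition}

We will obtain it from three lemmas. Points of $\CB^n$ are written as $p=(p',p_n)$, where $p'\in\CB^{n-1}$, and $|\cdot|$ denotes the maximum norm.

A set $Z\subset\Omega$ will be called an \emph{edge} for $f$ if there are an open neighborhood $U$ of $Z$, a nonempty open set $V\subset\R^n$, a number $\delta>0$ and an analytic function $H$ on $U\times V\times(-\delta,\delta)$ such that
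\begin{equation}\label{eq-edge}
p+sv\in\Omega\quad\text{and}\quad f(p+sv)=H(p,v,s)\qquad\text{for all } p\in Z,\ v\in V,\ s\in(-\delta,\delta).
\end{equation}
Every subset of an edge is an edge.

\subsection{Existence of edges}\label{subsec:2.1}

We use the following case of B\l{}ocki's theorem \cite[Theorem~A]{Bl}. For $n=2$ it is due to Saint Raymond \cite{SR}; see also \cite{Si90}.

\begin{theorem}\label{th-2-2}
Let $g$ be a function on an open subset of $\R^{n-1}\times\R$ that is analytic in each of the $n$ variables separately. Then the projection of $S(g)$ to $\R^{n-1}$ is pluripolar in $\CB^{n-1}$. In particular, it has empty interior in $\R^{n-1}$.
\end{theorem}

\begin{lemma}\label{lem-2-3}
For every $a\in\Omega$ there are $c\in\Q^{n-1}$, $r\in\Q\cap(0,1)$ and a holomorphic function $G_a$ on the polydisc
\[
\{(u,s)\in\CB^{n-1}\times\CB: |u-c|<r,\ |s|<r\}
\]
such that $a+s(u,1)\in\Omega$ and $G_a(u,s)=f(a+s(u,1))$ at all real points $(u,s)$ of this polydisc.
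\end{lemma}

\begin{proof}
For small $\varepsilon>0$, the function $g(u,s):=f(a+s(u,1))$ is defined on $(-1,1)^{n-1}\times(-\varepsilon,\varepsilon)$. The map $(u,s)\mapsto a+s(u,1)$ is affine in each single variable, so $g$ is separately analytic. By Theorem~\ref{th-2-2}, the open set of those $c$ for which $g$ is analytic near $(c,0)$ is nonempty. Choose a rational point $c$ in it, and let $G_a$ be the sum of the Taylor series of $g$ at $(c,0)$ on a small polydisc.
\end{proof}

Thus every single point is an edge. The main step is to put many points on one \emph{analytic} edge. We do this by means of a device that goes back to Hartogs and E.~E.~Levi: holomorphic extendability from an annulus to a disc is an analytic condition on parameters.

\begin{lemma}\label{lem-2-4}
Let $F$ be a nonempty closed subset of $\Omega$. Then there are an open set $U\subset\Omega$ and an analytic subset $Z$ of $U$ such that $\varnothing\neq F\cap U\subset Z$ and $Z$ is an edge for $f$.
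\end{lemma}

\begin{proof}
Replacing $\Omega$ by an open ball that meets $F$, we may assume that $\Omega$ is convex. Only countably many pairs $(c,r)$ occur in Lemma~\ref{lem-2-3}. Hence, by Baire's theorem, there are a pair $(c,r)$ and an open set $U_0\subset\Omega$ meeting $F$ such that the set
\[
A:=\{a\in F\cap U_0: \text{the conclusion of Lemma~\ref{lem-2-3} holds at $a$ with this pair } (c,r)\}
\]
is dense in $F\cap U_0$. After a translation and the shear $p\mapsto(p'-p_nc,p_n)$, we may assume that $0\in A$ and $c=0$.

The function $\Phi(z,w):=G_0(z/w,w)$ is holomorphic on
\[
\Gamma:=\{(z,w)\in\CB^{n-1}\times\CB: 0<|w|<r,\ |z|<r|w|\}.
\]
The real points of $\Gamma$ lie in $\Omega$, and $\Phi=f$ at these points. Set $\delta:=r^2/16$ and
\begin{align*}
D&:=\{(p,u)\in\CB^n\times\CB^{n-1}:|p|<\delta,\ |u|<\delta\},\\
\Delta&:=\{w\in\CB:|w|<3r/4\},\qquad R:=\{w\in\Delta:|w|>r/4\}.
\end{align*}
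We parametrize the line through $p$ with direction $(u,1)$ by its last coordinate:
\[
\ell(p,u,w):=p+(w-p_n)(u,1)=(p'+(w-p_n)u,\,w).
\]
For $(p,u)\in D$ and $w\in R$ we have
\[
|p'+(w-p_n)u|<\delta+(3r/4+\delta)\delta<2\delta<r|w|,
\]
so $\ell(p,u,w)\in\Gamma$. If $(p,u)\in D$ is real, then by convexity $\ell(p,u,w)\in\Omega$ for all $w\in\Delta\cap\R$.

The function $\Lambda:=\Phi\circ\ell$ is therefore holomorphic on $D\times R$. Consider its Laurent expansion and the regular part of this expansion:
\[
\Lambda(p,u,w)=\sum_{j\in\mathbb Z}\lambda_j(p,u)w^j,\qquad
\Lambda^+(p,u,w):=\sum_{j\geq0}\lambda_j(p,u)w^j.
\]
The $\lambda_j$ are holomorphic on $D$ and real at real points, and $\Lambda^+$ is holomorphic on $D\times\Delta$. Put $U:=\{p\in U_0:|p|<\delta\}$ and
\[
Z:=\{p\in U:\lambda_j(p,u)=0\text{ for all } j<0 \text{ and all } u\in\CB^{n-1} \text{ with } |u|<\delta\}.
\]
The common zero set of any family of holomorphic functions on a polydisc is a complex analytic set. Hence $Z$ is an analytic subset of $U$.

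Let us check that $F\cap U\subset Z$. Take $a\in A\cap U$ and a real $u$ with $|u|<\delta$. The function $w\mapsto G_a(u,w-a_n)$ is holomorphic on $\Delta$, because $3r/4+\delta<r$. For real $w\in R$, both this function and $\Lambda(a,u,w)$ are equal to $f(\ell(a,u,w))$. They therefore agree on the whole annulus $R$, and so $\lambda_j(a,u)=0$ for $j<0$. By the identity theorem the same holds for complex $u$. Thus $A\cap U\subset Z$, and by density $F\cap U\subset Z$. Note also that $0\in F\cap U$.

It remains to check that $Z$ is an edge. Take any $p\in Z$ and a real $u$ with $|u|<\delta$. Then $\Lambda(p,u,\cdot)=\Lambda^+(p,u,\cdot)$ on $R$. The two functions
\[
w\mapsto f(\ell(p,u,w))\quad\text{and}\quad w\mapsto\Lambda^+(p,u,w)
\]
are analytic on the interval $\Delta\cap\R$, the first because $f$ is linewise analytic. They agree on $(r/4,3r/4)$, hence on the whole interval. Since $p+sv=\ell(p,v'/v_n,p_n+sv_n)$ whenever $v_n\neq0$, condition \eqref{eq-edge} holds with
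\[
V:=\{v\in\R^n:0<v_n<1,\ |v'|<\delta v_n\},\qquad H(p,v,s):=\Lambda^+(p,v'/v_n,p_n+sv_n).\qedhere
\]
\end{proof}

\subsection{Propagation of analyticity along an edge}\label{subsec:2.2}

The proof of the next lemma adapts an argument that Kurdyka and Parusi\'nski \cite[Section~3]{KP} gave for subanalytic functions. Their argument is in turn modeled on the work of Bochnak and Siciak \cite{BS}.

\begin{lemma}\label{lem-2-5}
Let $N$ be a connected submanifold of $\Omega$ that is an edge for $f$. Then $f|_N$ is analytic. If $N$ meets $S(f)$, then $N$ has codimension at least $2$ and is contained in $S(f)$.
\end{lemma}

\begin{proof}
Let $V$ and $H$ be as in \eqref{eq-edge}. Taking $s=0$, we see that $f|_N$ is analytic. This also settles the case in which $N$ is open, so assume that $d:=\dim N<n$.

Fix $p_0\in N$ and an analytic parametrization $\varphi\colon(\R^d,0)\to(N,p_0)$. Choose $v_0\in V\setminus T_{p_0}N$ and a linear complement $E$ of $T_{p_0}N$ in $\R^n$ that contains $v_0$. We identify $E$ with $\R^{n-d}$ by choosing a basis. The map
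\[
\Theta\colon(\R^d\times E,0)\to(\R^n,p_0),\qquad \Theta(\xi,v):=\varphi(\xi)+v,
\]
is the germ of an analytic diffeomorphism. For small $\eta>0$, the function $H(\varphi(\xi),v,s)$, with $v\in E$, extends to a holomorphic function
\[
K(\xi,v,s)=\sum_{j\geq0}K_j(\xi,v)s^j
\]
on the polydisc $|\xi|<\eta$, $|v-v_0|<\eta$, $|s|<\eta$. We may assume that $|K|$ is bounded there by a constant $B$, and that $K(\xi,v,s)=f(\varphi(\xi)+sv)$ at all real points. Then
\begin{equation}\label{eq-cauchy}
|K_j(\xi,v)|\leq B\eta^{-j}\qquad\text{for } |\xi|<\eta,\ |v-v_0|<\eta,
\end{equation}
and for real $\xi$ and $v$,
\begin{equation}\label{eq-gateaux}
K_j(\xi,v)=\frac1{j!}\,\frac{d^j}{ds^j}f(\varphi(\xi)+sv)\Big|_{s=0}.
\end{equation}

\begin{claim}\label{claim-2-6}
Suppose that $\dim E=1$, or that $\varphi(\xi_1)\notin S(f)$ for some real $\xi_1$ with $|\xi_1|<\eta$. Then $p_0\notin S(f)$.
\end{claim}

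\noindent\textit{Proof of Claim~\ref{claim-2-6}.}
The right-hand side of \eqref{eq-gateaux} is defined for all $v\in E$ and is homogeneous of degree $j$ in $v$. If $\dim E=1$, it is a polynomial in $v$ for every real $\xi$. If $f$ is analytic near $\varphi(\xi_1)$, it is a polynomial in $v$ for every real $\xi$ close to $\xi_1$. In both cases the equations
\[
\sum_i v_i\frac{\partial K_j}{\partial v_i}=jK_j,\qquad \partial_v^\alpha K_j=0\quad\text{for all multi-indices $\alpha$ of length } j+1
\]
hold on a nonempty open set of real points, and hence on the whole polydisc. So $K_j(\xi,v)$ is a homogeneous polynomial of degree $j$ in $v$, with coefficients holomorphic for $|\xi|<\eta$. We now regard it as defined for all $v\in\CB^{n-d}$.

If $|v|<\eta$, then $K_j(\xi,v)$ is the coefficient of $\tau^j$ in the polynomial $\tau\mapsto K_j(\xi,v_0+\tau v)$. By \eqref{eq-cauchy} and the Cauchy inequality on the circle $|\tau|=1$, we get $|K_j(\xi,v)|\leq B\eta^{-j}$. By homogeneity,
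\[
|K_j(\xi,v)|\leq B2^{-j}\qquad\text{for } |\xi|<\eta,\ |v|<\eta^2/2.
\]
Consequently $\tilde f:=\bigl(\sum_jK_j\bigr)\circ\Theta^{-1}$ is analytic on an open ball $W\subset\Omega$ centered at $p_0$. For real $\xi$ near $0$, real $v$ near $v_0$ and small real $s$, we have
\[
\tilde f(\varphi(\xi)+sv)=\sum_{j\geq0}K_j(\xi,v)s^j=f(\varphi(\xi)+sv).
\]
For a fixed small $s\neq0$, the points $\Theta(\xi,sv)$ fill a nonempty open subset $W_0$ of $W$. The function $f-\tilde f$ is linewise analytic on $W$ and vanishes on $W_0$. Any point of $W$ can be joined to a point of $W_0$ by a segment in $W$, so $f=\tilde f$ on $W$.\qed

\medskip
Now let $p_0\in N\cap S(f)$. By the claim, $\dim E\geq2$ and a neighborhood of $p_0$ in $N$ is contained in $S(f)$. Thus $N\cap S(f)$ is both open and closed in $N$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-2-1}]
Let $U$ and $Z$ be given by Lemma~\ref{lem-2-4}. An analytic set is a countable union of connected submanifolds, since it admits a locally finite analytic stratification (see \cite[Section~2]{BM88}). Hence $Z$ is a countable union of compact sets, each lying in a connected submanifold contained in $Z$. By Baire's theorem, one of these compact sets contains a nonempty relatively open subset of $F\cap U$. After shrinking $U$ we therefore have
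\[
\varnothing\neq F\cap U\subset N
\]
for a connected submanifold $N$ that is an edge for $f$. Since $F\subset S(f)$, Lemma~\ref{lem-2-5} gives the remaining assertions.
\end{proof}

\section{Infinite sequences of blowings-up}\label{sec:3}

The idea of obtaining arc-analytic functions from analytic functions on an infinitely blown-up manifold comes from the examples in \cite{BMP,Ku94}. We need a version with countably many centers of arbitrary dimension, which may accumulate on one another. An arc germ $\gamma$ is said to \emph{lift} by a map $\pi$ if $\gamma=\pi\circ\tilde\gamma$ for some arc germ $\tilde\gamma$.

\begin{proposition}\label{prop-3-1}
Let $Y:=\R^m\times\{0\}\subset\R^{m+1}$, and let $S$ be a closed subset of $Y$ that is a countable union of submanifolds of dimension less than $m$. Then there are a manifold $M$ of dimension $m+1$ and an analytic map $\pi\colon M\to\R^{m+1}$ with the following properties:
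\begin{iconditions}
\item $\pi$ maps $\pi^{-1}(\R^{m+1}\setminus S)$ diffeomorphically onto $\R^{m+1}\setminus S$.
\item $\pi^{-1}(Y\setminus S)$ is closed in $M$.
\item Every arc germ in $\R^{m+1}$ that is not contained in $Y$ lifts by $\pi$.
\end{iconditions}
\end{proposition}

The first lemma puts the centers in a suitable order, and the second deals with a single center.

\begin{lemma}\label{lem-3-2}
Let $S$ be the union of a countable family of submanifolds $N_l$ of a manifold. Then $S$ is the union of compact sets $\varnothing=S_0\subset S_1\subset\cdots$ such that each difference $S_{j+1}\setminus S_j$ is either empty or a submanifold contained in one of the $N_l$.
\end{lemma}

\begin{proof}
Assuming $S\neq\varnothing$, write $S=B_1\cup B_2\cup\cdots$, where each $B_i$ is a closed coordinate ball in some $N_l$. If $\dim N_l=0$, then $B_i$ is a point and $\partial B_i=\varnothing$. Put
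\[
S_{2i-1}:=S_{2i-2}\cup\partial B_i,\qquad S_{2i}:=S_{2i-1}\cup B_i.
\]
Each difference is an open subset of one of the submanifolds $\partial B_i$ and $B_i\setminus\partial B_i$.
\end{proof}

\begin{lemma}\label{lem-3-3}
Let $P$ be a manifold, $Q$ a closed submanifold of $P$ of codimension $1$, and $C$ a closed submanifold of $Q$ with $\dim C<\dim Q$. Then there are a manifold $P'$ of the same dimension as $P$ and an analytic map $\sigma\colon P'\to P$ such that:
\begin{iconditions}
\item $\sigma$ maps $\sigma^{-1}(P\setminus C)$ diffeomorphically onto $P\setminus C$.
\item $\sigma^{-1}(Q\setminus C)$ is closed in $P'$.
\item Every arc germ in $P$ that is not contained in $Q$ lifts by $\sigma$.
\end{iconditions}
\end{lemma}

\begin{proof}
Put $(P_0,Q_0,C_0):=(P,Q,C)$. Given $(P_j,Q_j,C_j)$, let $P_{j+1}\to P_j$ be the blowing-up with center $C_j$. Let $E_{j+1}$ be its exceptional divisor, $Q_{j+1}$ the strict transform of $Q_j$, and $C_{j+1}:=Q_{j+1}\cap E_{j+1}$.

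In suitable local coordinates $C_j=\{y_1=\cdots=y_e=0\}$ and $Q_j=\{y_1=0\}$, where $e\geq2$. The standard charts of the blowing-up then show that $Q_{j+1}$ is a closed submanifold of codimension $1$ transverse to $E_{j+1}$, so the construction can be continued. They also show that a local equation of $Q_j$ pulls back to the product of local equations of $Q_{j+1}$ and $E_{j+1}$.

Identify $P_j\setminus C_j$ with the open subset $P_{j+1}\setminus E_{j+1}$ of $P_{j+1}\setminus C_{j+1}$. The increasing union
\[
P':=\bigcup_{j\geq0}(P_j\setminus C_j)
\]
is Hausdorff and second countable, so it is a manifold. The maps $P_j\to P$ induce an analytic map $\sigma\colon P'\to P$. All the divisors $E_j$ lie over $C$, which gives (i). For every $j$, the set $\sigma^{-1}(Q\setminus C)$ is equal to $Q_j\setminus C_j$, which is closed in $P_j\setminus C_j$. This gives (ii).

Let $\gamma_0$ be an arc germ at $0\in\R$ that is not contained in $Q$. It lifts successively to arc germs $\gamma_j$ in $P_j$, and $\gamma_j$ is not contained in $Q_j$. Let $\nu_j<\infty$ be the order of vanishing along $\gamma_j$ of a local equation of $Q_j$. If $\gamma_j(0)\in C_j$, then $\gamma_{j+1}(0)\in E_{j+1}$, and hence $\nu_{j+1}<\nu_j$. This cannot happen for all $j$. So some $\gamma_j$ is an arc germ in $P_j\setminus C_j\subset P'$, which proves (iii).
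\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-3-1}]
Let $S_j$ be the sets given by Lemma~\ref{lem-3-2}. We construct by induction maps $\pi_j\colon M_j\to\R^{m+1}$ that have properties (i)--(iii) with $S_j$ in place of $S$. We regard $\R^{m+1}\setminus S_j$ as an open subset of $M_j$.

Let $\pi_0$ be the identity of $\R^{m+1}$. Suppose that $\pi_j$ has been constructed. Then $Q:=Y\setminus S_j$ is a closed submanifold of $M_j$ of codimension $1$. The set $C:=S_{j+1}\setminus S_j$ is closed in $Q$. If it is empty, we take $\pi_{j+1}:=\pi_j$. Otherwise it is a submanifold of dimension less than $m$, and Lemma~\ref{lem-3-3} yields a map $\sigma\colon M_{j+1}\to M_j$. Since $Q\setminus C=Y\setminus S_{j+1}$, the map $\pi_{j+1}:=\pi_j\circ\sigma$ has the required properties.

Now consider the open subsets
\[
W_j:=M_j\setminus(Y\setminus S_j)=(\R^{m+1}\setminus Y)\cup\pi_j^{-1}(S_j)
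\]
of $M_j$. The center used in passing from $M_j$ to $M_{j+1}$ is disjoint from $W_j$, so $W_j$ is an open subset of $W_{j+1}$. The increasing union $W:=\bigcup_jW_j$ is a manifold, and the $\pi_j$ induce an analytic map $W\to\R^{m+1}$. This map is the identity on $W_0=\R^{m+1}\setminus Y$ and sends $W\setminus W_0$ into $S$.

Let $M$ be obtained by gluing $W$ and $\R^{m+1}\setminus S$ along their common open subset $W_0$, and let $\pi\colon M\to\R^{m+1}$ be the induced map. Suppose that two points of $M$ do not both lie in the same one of these two pieces. Then one of them is mapped into $S$ and the other into $Y\setminus S$, so they have disjoint neighborhoods. Hence $M$ is Hausdorff, and it is a manifold.

Property (i) holds by construction. Property (ii) holds because the complement of $Y\setminus S$ in $M$ is the open set $W$. For (iii), let $\gamma$ be an arc germ not contained in $Y$. If $\gamma(0)\notin S$, it lifts by (i). If $\gamma(0)\in S_j$, then $\gamma$ has a lift to $M_j$ that passes through a point of $\pi_j^{-1}(S_j)\subset W_j$. This lift is an arc germ in $M$.
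\end{proof}

\section{Proofs of the main theorems}\label{sec:4}

\subsection{The structure of singular sets}\label{subsec:4.1}

\begin{proof}[Proof of Theorem~\ref{th-1-3}]
Call a submanifold $N$ of $X$ \emph{admissible} if it has codimension at least $2$, is contained in $S(f)$, and $f|_N$ is analytic. Proposition~\ref{prop-2-1}, applied in a chart, gives the following statement:
\begin{itemize}
\item[($*$)] If $F$ is a closed subset of $S(f)$ and $O$ is an open set meeting $F$, then there are an open set $U\subset O$ and an admissible submanifold $N$ with $\varnothing\neq F\cap U\subset N$.
\end{itemize}
For $F=S(f)$ we obtain $S(f)\cap U=N\cap U$, which proves (ii).

To prove (i), let $X_0$ be the union of all open sets $U\subset X$ for which $S(f)\cap U$ can be covered by countably many admissible submanifolds. Since $X$ is second countable, $X_0$ itself has this property. Suppose that the closed set $F:=S(f)\setminus X_0$ is nonempty, and take $U$ and $N$ as in ($*$). Then
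\[
S(f)\cap U\subset N\cup(S(f)\cap X_0).
\]
It follows that $U\subset X_0$, contradicting $F\cap U\neq\varnothing$. Hence $S(f)$ is a countable union of admissible submanifolds. A submanifold contained in an admissible one is admissible, so Lemma~\ref{lem-3-2} makes the union disjoint.
\end{proof}

Theorem~\ref{th-1-1} is contained in Theorem~\ref{th-1-3}.

\subsection{Functions with a prescribed singular set}\label{subsec:4.2}

We use two consequences of Grauert's work \cite{Gr}. Every manifold admits a closed analytic embedding in a Euclidean space, and hence carries an analytic Riemannian metric. Moreover, on every manifold the analytic functions are dense among the $\C^\infty$ functions in the strong (Whitney) $\C^r$ topology, for each $r$; see \cite[Chapter~2, Theorem~5.1]{Hi}.

\begin{proof}[Proof of Theorem~\ref{th-1-4}]
The implications (b)$\Rightarrow$(a) and (c)$\Rightarrow$(d) are clear, and (a)$\Rightarrow$(c) follows from Theorem~\ref{th-1-1}. Assume that (d) holds and that $S\neq\varnothing$, and fix $k\geq0$.

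Embed $X$ as a closed submanifold of some $\R^m$, and then identify $X$ with the graph of $h$. Thus $X$ is a closed submanifold of $\R^{m+1}$ and $Z=X\cap Y$, where $Y=\{x_{m+1}=0\}$. Since $S$ is nowhere dense in $X$, every submanifold contained in $S$ has dimension less than $m$. Let $\pi\colon M\to\R^{m+1}$ be given by Proposition~\ref{prop-3-1}. We regard $\R^{m+1}\setminus S$ as an open subset of $M$, and we fix an analytic Riemannian metric on $M$.

\medskip\noindent\textit{Step 1: a sequence that accumulates on $S$ and leaves every compact subset of $M$.}
Choose points $p_i\in S$, $i\geq1$, such that every point of $S$ is a cluster point of the sequence $(p_i)$. As $S$ is nowhere dense in $Z$, there are points $z_i\in Z\setminus S$ with $|z_i-p_i|<1/i$. The set of cluster points of $(z_i)$ in $\R^{m+1}$ is exactly $S$. So $(z_i)$ has no cluster point in $Y\setminus S$. The set $Y\setminus S$ contains all the $z_i$ and is closed in $M$, so $(z_i)$ has no cluster point in $M$.

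As $Z$ is nowhere dense in $X$, we can choose pairwise distinct points $b_i\in X\setminus Z$ within distance $1/i$ of $z_i$, both in $\R^{m+1}$ and in $M$. The sequence $(b_i)$ has no cluster point in $M$, while every point of $S$ is a cluster point of $(b_i)$ in $X$.

\medskip\noindent\textit{Step 2: a weight that controls derivatives.}
Let $d\pi^*$ be the adjoint of $d\pi$, and set
\[
\omega:=\det(d\pi^*d\pi),\qquad t:=x_{m+1}\circ\pi,\qquad \vartheta:=t\omega.
\]
These are analytic functions on $M$, and $\vartheta$ has no zeros in $\R^{m+1}\setminus Y$. Let $e_i$ be the $i$th standard basis vector, and let $\operatorname{adj}$ denote the adjugate. The analytic vector field $\zeta_i:=t\operatorname{adj}(d\pi^*d\pi)\,d\pi^*e_i$ on $M$ is equal to $\vartheta\,\partial/\partial x_i$ on $\R^{m+1}\setminus Y$. On this set, for every $\C^\infty$ function $G$ on $M$ and every $l\geq2$,
\[
\frac{\partial}{\partial x_i}(\vartheta^lG)=\vartheta^{l-2}\bigl(lG\,\zeta_i\vartheta+\vartheta\,\zeta_iG\bigr).
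\]
Starting from $l=2k+1$ and applying this formula at most $k$ times, we are always left with a factor $\vartheta=t\omega$. Hence for each multi-index $\alpha$ of length at most $k$ there is a linear differential operator $D_\alpha$ on $M$, of order at most $k$ and with analytic coefficients, such that
\begin{equation}\label{eq-deriv}
\partial^\alpha(\vartheta^{2k+1}G)=x_{m+1}\,D_\alpha G\qquad\text{on }\R^{m+1}\setminus Y.
\end{equation}

\medskip\noindent\textit{Step 3: an analytic function on $M$.}
Let $\nabla$ be the Levi-Civita connection of the metric that $\R^{m+1}$ induces on $X$. We claim that some analytic function $G$ on $M$ satisfies
\begin{align}
|D_\alpha G|<1\ \text{ on } M &\qquad\text{for all $\alpha$ of length at most } k,\label{eq-small}\\
\bigl\|\nabla^{k+1}\bigl((\vartheta^{2k+1}G)|_{X\setminus Z}\bigr)(b_i)\bigr\|>i &\qquad\text{for all } i\geq1.\label{eq-large}
\end{align}
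Since $(b_i)$ has no cluster point in $M$, these conditions define an open set in the strong $\C^{k+1}$ topology. It is therefore enough to satisfy them by a $\C^\infty$ function.

Choose $\C^\infty$ functions $\chi_i$, equal to $1$ near $b_i$, whose supports are compact, pairwise disjoint, contained in $\R^{m+1}\setminus Y$, and form a locally finite family in $M$. Let $\ell_i$ be an affine function on $\R^{m+1}$ that vanishes at $b_i$ and whose differential is not zero on $T_{b_i}X$. For $\lambda>0$, consider
\[
G_{i,\lambda}:=\lambda^{-k-1/2}\chi_i\sin^{k+1}(\lambda\ell_i).
\]
As $\lambda\to\infty$, the derivatives of $G_{i,\lambda}$ of order at most $k$ tend uniformly to $0$. On the other hand, the Taylor series of $G_{i,\lambda}$ at $b_i$ begins with $\lambda^{1/2}\ell_i^{k+1}$, and $\vartheta(b_i)\neq0$. Hence $\sum_iG_{i,\lambda_i}$ satisfies \eqref{eq-small} and \eqref{eq-large} if each $\lambda_i$ is large enough. The claim follows.

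\medskip\noindent\textit{Step 4: the function $f$.}
With $G$ as in Step~3, define $\Psi\colon\R^{m+1}\to\R$ by
\[
\Psi:=\vartheta^{2k+1}G\ \text{ on }\R^{m+1}\setminus S,\qquad \Psi:=0\ \text{ on } S.
\]
Then $\Psi$ is analytic outside $S$ and vanishes on $Y$. Since $t=0$ on $\pi^{-1}(S)$, we have $\Psi\circ\pi=\vartheta^{2k+1}G$ on all of $M$.

Let $\gamma$ be an arc germ in $\R^{m+1}$. If $\gamma$ is contained in $Y$, then $\Psi\circ\gamma=0$. Otherwise $\gamma$ has a lift $\tilde\gamma$ to $M$, and $\Psi\circ\gamma=(\vartheta^{2k+1}G)\circ\tilde\gamma$ is analytic. So $\Psi$ is arc-analytic.

By \eqref{eq-deriv} and \eqref{eq-small}, we have $|\partial^\alpha\Psi|\leq|x_{m+1}|$ outside $Y$ whenever $\alpha$ has length at most $k$. These derivatives therefore extend continuously by zero to $Y$. Integration in $x_{m+1}$ shows that those of order less than $k$ are $O(x_{m+1}^2)$, so their extensions have zero differential at the points of $Y$. Thus $\Psi$ is of class $\C^k$.

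The restriction $f:=\Psi|_X$ is arc-analytic, of class $\C^k$, and analytic on $X\setminus S$. By \eqref{eq-large} and Step~1, the derivative $\nabla^{k+1}f$ is unbounded near every point of $S$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-2}]
By Theorem~\ref{th-1-1}, (a) implies (b). If (b) holds, then $S$ has measure zero in the hyperplane, so it is nowhere dense there. Hence (a) follows from Theorem~\ref{th-1-4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-5}]
The implication (a)$\Rightarrow$(b) is clear, and (b)$\Rightarrow$(c) follows from Theorem~\ref{th-1-3}. Assume that $S$ is countable. Choose a point $o\notin S$ that is not equidistant from any two points of $S$, and a half-line from $o$ that misses $S$. Let $(\rho,\theta)$ be the corresponding polar coordinates, so that $0<\theta<2\pi$ on $S$.

The function $\rho|_S$ is continuous, injective and proper. It is therefore a homeomorphism onto a closed subset of $[0,\infty)$. By Tietze's theorem there is a continuous function $\psi\colon[0,\infty)\to\R$ with $\theta=\psi(\rho)$ on $S$. The homeomorphism $(\rho,\theta)\mapsto(\rho,\theta-\psi(\rho))$ of $\R^2$ maps $S$ onto a closed countable subset of a line. Now (a) follows from Theorem~\ref{th-1-2}.
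\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-6}]
If (a) holds, then by Theorem~\ref{th-1-1} the set $S$ contains no submanifold of dimension $n-1$, so (b) holds. Conversely, assume (b), with $S\neq\varnothing$. We use basic facts on dimension and stratification of semialgebraic sets, for which see \cite{BCR}.

Let $P$ be a nonzero polynomial vanishing on $S$, and let $v\in\R^n$ be a vector at which the homogeneous part of $P$ of highest degree is not zero. Every line with direction $v$ meets $S$ in a finite set. The Zariski closure $Z$ of the semialgebraic set $S+\R v$ has dimension at most $n-1$, so it is a nowhere dense zero set of a polynomial. For $p\in S$ and all small $\tau\neq0$ we have $p+\tau v\in Z\setminus S$. Hence $S$ is nowhere dense in $Z$. Since $S$ is a finite union of submanifolds, Theorem~\ref{th-1-4} gives (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} J.~Adamus and R.~Shafikov, Arc-analytic subanalytic functions on complex manifolds, arXiv:2603.25967 (2026).

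\bibitem{BM88} E.~Bierstone and P.~D.~Milman, Semianalytic and subanalytic sets, Inst. Hautes \'Etudes Sci. Publ. Math. 67 (1988), 5--42.

\bibitem{BM90} E.~Bierstone and P.~D.~Milman, Arc-analytic functions, Invent. Math. 101 (1990), 411--424.

\bibitem{BMP} E.~Bierstone, P.~D.~Milman and A.~Parusi\'nski, A function which is arc-analytic but not continuous, Proc. Amer. Math. Soc. 113 (1991), 419--423.

\bibitem{Bl} Z.~B\l{}ocki, Singular sets of separately analytic functions, Ann. Polon. Math. 56 (1992), 219--225.

\bibitem{Bo} J.~Bochnak, Analytic functions in Banach spaces, Studia Math. 35 (1970), 273--292.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{BS} J.~Bochnak and J.~Siciak, Analytic functions in topological vector spaces, Studia Math. 39 (1971), 77--112.

\bibitem{Gr} H.~Grauert, On Levi's problem and the imbedding of real-analytic manifolds, Ann. of Math. (2) 68 (1958), 460--472.

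\bibitem{Hi} M.~W.~Hirsch, \emph{Differential Topology}, Springer, New York, 1976.

\bibitem{Ko} J.~Koll\'ar, Real analytic functions and monomial curves, arXiv:2304.01338 (2023).

\bibitem{Ku88} K.~Kurdyka, Ensembles semi-alg\'ebriques sym\'etriques par arcs, Math. Ann. 282 (1988), 445--462.

\bibitem{Ku91} K.~Kurdyka, A counterexample to subanalyticity of an arc-analytic function, Ann. Polon. Math. 55 (1991), 241--243.

\bibitem{Ku94} K.~Kurdyka, An arc-analytic function with nondiscrete singular set, Ann. Polon. Math. 59 (1994), 251--254.

\bibitem{KP} K.~Kurdyka and A.~Parusi\'nski, On the non-analyticity locus of an arc-analytic function, J. Algebraic Geom. 21 (2012), 61--75.

\bibitem{Pa} A.~Parusi\'nski, Subanalytic functions, Trans. Amer. Math. Soc. 344 (1994), 583--595.

\bibitem{SR} J.~Saint Raymond, Fonctions s\'epar\'ement analytiques, Ann. Inst. Fourier (Grenoble) 40 (1990), 79--101.

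\bibitem{Si70} J.~Siciak, A characterization of analytic functions of $n$ real variables, Studia Math. 35 (1970), 293--297.

\bibitem{Si90} J.~Siciak, Singular sets of separately analytic functions, Colloq. Math. 60/61 (1990), 281--290.

\end{thebibliography}

\end{document}
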